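\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diff}{\operatorname{Diff}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conjecture}{Conjecture}

\title{A Short Proof of the Density of Stable Accessibility for
Area Preserving Bidimensional Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

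\begin{document}
\maketitle

\begin{abstract}
Horita and Sambarino proved that accessibility is $C^1$ open and $C^r$ dense
in two classes of partially hyperbolic diffeomorphisms with two-dimensional
center: symplectomorphisms, and skew products that preserve area on the
fibers. We give a short proof of their theorem. It uses finitely many
holonomy loops, Sard's theorem, and the argument by which H\"older showed
that free actions on the line are abelian. One of the original hypotheses,
global product structure, is not needed.
\end{abstract}

\section{Introduction}

A conservative diffeomorphism is \emph{stably ergodic} if it is ergodic and
so are all its small conservative perturbations. The first examples came from
the work of Hopf \cite{Hop} and Anosov \cite{An}, and the first one that is
not uniformly hyperbolic was found by Grayson, Pugh and Shub \cite{GPS}. Pugh
and Shub then proposed that stable ergodicity is typical under partial
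hyperbolicity, and that the reason is accessibility. Burns and Wilkinson
\cite{BW} proved that accessibility implies ergodicity for center bunched
systems. For these systems, what remains is the following.

\begin{conjecture}[\cite{PS}]
For $r\ge2$, accessibility holds on an open and dense subset of the $C^r$
partially hyperbolic diffeomorphisms, conservative or not.
\end{conjecture}

Density is known in the $C^1$ topology \cite{DW}, and in the $C^r$ topology
when the center is one-dimensional \cite{RRU,BRRTU}. For two-dimensional
center, F.~Rodriguez Hertz \cite{RH} showed, near certain toral
automorphisms, that an accessibility class meets a center leaf in points,
curves or open sets; see \cite{RV} for the general case. Starting from this,
Horita and Sambarino \cite{HS} obtained $C^r$ density for large classes of
symplectomorphisms and of area preserving skew products. Avila and Viana
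\cite{AV} proved that accessibility is always $C^1$ open when the center is
two-dimensional, and that it is $C^r$ dense among center bunched fibered
systems. Leguil and Pi\~neyr\'ua \cite{LP} treated dynamically coherent,
plaque expansive systems with two-dimensional center under a stronger
bunching condition. Leguil and Zhang \cite{LZ} allow any center dimension
under strong pinching.

The purpose of this note is to prove the main theorem of \cite{HS} by
elementary means. The full statement is Theorem~\ref{main} below. Here is a
special case.

\begin{maintheorem}\label{t.intro}
Let $r\ge2$. Among the center bunched, $r$-normally hyperbolic $C^r$ skew
products of area preserving surface diffeomorphisms over a conservative
Anosov diffeomorphism, the stably ergodic ones are $C^r$ dense.
\end{maintheorem}

The difficulty is to destroy the classes that are curves, since they move
when the diffeomorphism is perturbed. In \cite{HS} these curves are shown to
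form a $C^1$ lamination. They are then controlled through the dynamics on a
periodic center leaf, using theorems of Franks, Zehnder, Mather, Xia,
Koropecki and Fokkink--Oversteegen, and a lemma on functions of bounded
variation. In \cite{LP} one follows their tangent lines as the diffeomorphism
varies, which requires continuity of the derivatives of the holonomies.

We use neither approach. Short holonomy loops act on such a curve as
increasing maps of an interval. If two of them do not commute, H\"older's
argument shows that one of countably many explicit words has a fixed point on
the curve. By Sard's theorem we may assume that these words have only
countably many fixed points in the center plaque. Points of the curve near a
fixed point converge to a fixed point under iteration of the word or of its
inverse. Since area is preserved, the points of the plaque with this behavior
form a null set. One further loop pushes all the fixed points off this null
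set, and then no curve is left.

Several ingredients are borrowed. That a triod forces a class to be open is
due to \cite{RH} (see also \cite{RV}), and the way we make this stable is a
simple form of the deformation paths of \cite{AV}. Four-legged loops through
periodic leaves, and their use with Sard's theorem to remove the classes that
are points, are taken from \cite{HS}. These loops are close relatives of the
scattering maps of \cite{DLS}. For H\"older's theorem see \cite{Gh}. We prove
what we need of all this.

\subsection{Setting}

Let $M$ be a closed connected Riemannian manifold. A diffeomorphism $f$ is
\emph{partially hyperbolic} if it preserves a splitting
$TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles such that, at every point,
$$
\|Df^s\|<\min\{1,m(Df^c)\},\qquad \max\{1,\|Df^c\|\}<m(Df^u).
$$
Here $Df^*=Df|_{E^*}$ and $m(L)=\|L^{-1}\|^{-1}$. It is
\emph{$r$-normally hyperbolic} if also $\|Df^s\|<m(Df^c)^r$ and
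$\|Df^c\|^r<m(Df^u)$, and \emph{center bunched} if
$$
\|Df^s\|<\frac{m(Df^c)}{\|Df^c\|},\qquad
\frac{\|Df^c\|}{m(Df^c)}<m(Df^u).
$$
The bundles $E^s$ and $E^u$ are tangent to foliations $\FF^s$ and $\FF^u$. We
call $f$ \emph{dynamically coherent} if $E^{cs}=E^s\oplus E^c$ and
$E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $\FF^{cs}$ and
$\FF^{cu}$. These intersect in the center foliation $\FF^c$. A \emph{plaque}
is a small disc in a leaf.

\begin{definition}
For $r\ge2$, let $\EE^r$ be the set of $C^r$ partially hyperbolic
diffeomorphisms of $M$ with $\dim E^c=2$ such that
\begin{itemize}
\item $f$ is dynamically coherent and center bunched;
\item $\FF^c$ is $r$-normally hyperbolic and plaque expansive (see \cite{HPS});
\item the compact periodic center leaves are dense in $M$.
\end{itemize}
Given a symplectic form $\omega$ on $M$, let $\EE^r_\omega$ consist of the
elements of $\EE^r$ that preserve it. If $M=M_0\times\Sigma$, where $\Sigma$
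is a surface with an area form $\omega$, and $f_0$ is an Anosov
diffeomorphism of $M_0$, let $\EE^r_{sp,\omega}$ consist of the elements of
$\EE^r$ of the form $(x,y)\mapsto(f_0(x),g_x(y))$ whose center leaves are the
fibers and for which every $g_x$ preserves $\omega$.
\end{definition}

All these sets carry the topologies induced by $\diff^1(M)$ and $\diff^r(M)$.
The classes of \cite{HS} are the open subsets of ours on which a global
product structure holds in some covering space.

We use the following standard facts about $f\in\EE^r$.
\begin{itemize}
\item[(F1)] \cite[\S\S5--7]{HPS} Every $g$ that is $C^1$ close to $f$ is
partially hyperbolic, dynamically coherent and plaque expansive, and is leaf
conjugate to $f$ by a homeomorphism close to the identity. The plaques of the
five foliations depend continuously on the point and on $g$. In particular,
$\EE^r$ is open.
\item[(F2)] \cite[\S5]{HPS} There are $\delta>0$ and a continuous function
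$\nu\colon M\to(0,1)$ such that, for $g$ near $f$, the points $y$ with
$d(g^nx,g^ny)\le\delta\,\nu(x)\cdots\nu(g^{n-1}x)$ for all $n\ge0$ form a
neighborhood of $x$ in $\FF^s_g(x)$ of uniform size. So the forward orbits of
two nearby points decide whether they lie on one stable plaque. The same
holds for backward orbits and unstable plaques.
\item[(F3)] \cite[Theorem B]{PSW} Inside each leaf of $\FF^{cs}$ the
foliation $\FF^s$ is $C^1$, and inside each leaf of $\FF^{cu}$ the foliation
$\FF^u$ is $C^1$.
\item[(F4)] \cite[\S4]{HPS} Call the orbit $P$ of a compact periodic center
leaf a \emph{cycle}. It is the maximal invariant set in one of its
neighborhoods. The set $W^s(P)=\bigcup_{p\in P}\FF^s(p)$ is a union of open
pieces of center stable leaves, and its compact plaques converge uniformly to
$P$ under forward iteration. The same holds for $W^u(P)$ under backward
iteration.
\end{itemize}

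\subsection{Statement of the Result}

The \emph{accessibility class} $AC_f(x)$ is the set of points that can be
reached from $x$ by a path made of finitely many \emph{legs}, each contained
in a leaf of $\FF^s$ or of $\FF^u$. We call $f$ \emph{accessible} if it has
only one class, and \emph{stably accessible} if all diffeomorphisms $C^1$
close to $f$ are accessible.

\begin{maintheorem}[{cf.\ \cite[Theorem 4]{HS}}]\label{main}
Let $r\ge2$ and let $\EE$ be $\EE^r_\omega$ or $\EE^r_{sp,\omega}$. The
stably accessible diffeomorphisms form a $C^1$ open and $C^r$ dense subset of
$\EE$. In the symplectic case they are stably ergodic for the volume defined
by $\omega$. In the skew product case, if $f_0$ preserves a volume, they are
stably ergodic for the product of this volume and $\omega$.
\end{maintheorem}

\noindent\textbf{Organization of the paper:} Section~\ref{s.basic} introduces
the loops and shows that they preserve arcs in the classes we want to
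destroy. Section~\ref{s.pert} explains how to perturb one loop without
changing others. Section~\ref{s.fix} contains H\"older's argument, and
Section~\ref{s.main} proves Theorem~\ref{main}.

\section{Basic facts on accessibility}\label{s.basic}

From now on $\EE$ is as in Theorem~\ref{main} and $f\in\EE$ is fixed.

\begin{definition}
A point $x$ is \emph{good} for $g$ if it has a neighborhood which, for every
$g'$ sufficiently $C^1$ close to $g$, is contained in one accessibility class
of $g'$.
\end{definition}

This is an open condition on $(g,x)$. If $x$ is good, then so is every point
of $AC_g(x)$, because a path from that point to $x$ can be continued to
nearby starting points and nearby diffeomorphisms. If every point is good,
then by compactness all classes of all nearby diffeomorphisms are open. Since
$M$ is connected, $g$ is then stably accessible.

\subsection*{Loops}

For $g$ near $f$ and nearby points $y,z$, there is a unique short path from
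$y$ to the center plaque of $z$ that consists of an unstable leg followed by
a stable leg. Let $\sigma_{g,z}(y)$ be its endpoint. It depends continuously
on $(g,z,y)$. The restriction of $\sigma_{g,z}$ to a center plaque is a
homeomorphism onto its image. Its inverse, obtained by running the legs
backwards, is also continuous in all variables.

Take a point $x_0$ and a smooth chart centered at it, and write $\R^2$ for
the plane $E^c_f(x_0)$ in this chart. By a linear projection we identify the
center plaque of $x_0$, for every $g$ near $f$, with a neighborhood of the
origin in $\R^2$. A \emph{box} at $x_0$ consists of this chart, an open disc
$D\subset\R^2$ and a ball $Z\subset M$ centered at $x_0$, and a $C^1$ open
neighborhood $\UU$ of $f$, all so small that the \emph{loops}
$$
h_{g,z}=\sigma_{g,x_0}\circ\sigma_{g,z}\colon D\to\R^2,
\qquad g\in\UU,\ z\in Z,
$$
are defined on a neighborhood of $\overline D$. We rescale the norm of $\R^2$
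so that $D$ has radius $3$, and let $\Delta\subset\Delta'$ be the concentric
closed discs of radii $1$ and $2$.

The point $h_{g,z}(y)$ is the end of a four-legged path with corners
$y,y_1,y_2,y_3,y_4=h_{g,z}(y)$, so it belongs to $AC_g(y)$. Also
$h_{g,x_0}=\id$. A \emph{track} of $g$ is a path $t\mapsto h_{g,z(t)}(y)$,
where $y\in D$ and $z(t)$ is a path in $Z$. Each track lies in one class. A
\emph{triod} is a union of three arcs that share an endpoint and are
otherwise disjoint.

\begin{lemma}\label{l.triod}
Let $g\in\UU$. If a triod is covered by finitely many tracks of $g$, then its
points are good for $g$.
\end{lemma}

\begin{proof}
Let $C$ be a compact connected subset of the triod, let $p,q\in C$, and let
$U$ be an open neighborhood of $C$ in $\R^2$. We first prove:
\begin{quote}
$(*)$ For $(g',p')$ close enough to $(g,p)$, there is a path in
$U\cap AC_{g'}(p')$ that starts at $p'$ and ends as close to $q$ as we wish.
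\end{quote}
Cut the given tracks into finitely many closed pieces, so small that those
meeting $C$ lie in $U$. Since $C$ is connected, we can go from $p$ to $q$
inside $U$ by a finite concatenation of tracks. A track $h_{g,z(t)}(y)$ can
be continued from any point $p'$ near its origin, by the $g'$-track
$h_{g',z(t)}\circ h_{g',z(0)}^{-1}(p')$. Continuing the tracks one after
another gives $(*)$.

Triods in the plane are tame, by the Schoenflies theorem
\cite[Chapter 10]{Mo}. So, after a homeomorphism of $\R^2$, we may assume
that ours is $([-2,2]\times\{0\})\cup(\{0\}\times[0,2])$. Let $T$ be the
triangle with vertices $(-2,0)$, $(0,0)$, $(0,2)$, and let $L$ be the union
of its two short sides.

Apply $(*)$ to $C=[-1,1]\times\{0\}$. We get an open disc $V$ near $(-1,0)$,
with closure inside the interior of $T$, such that for $g'$ near $g$ each
$y\in V$ is the origin of a path $\alpha\subset AC_{g'}(y)$ that stays within
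$1/4$ of $C$ and ends within $1/4$ of $(1,0)$. Now fix
$\theta<\min\{1/4,\dist(V,L)\}$ and apply $(*)$ to $L$. For $g'$ near $g$, we
get a path $\beta$ in the $g'$-class of $(-2,0)$ that starts at this point,
stays within $\theta$ of $L$, and ends within $\theta$ of $(0,2)$.

Close $\beta$ up by a straight segment. This segment misses $\alpha$, because
the hypotenuse of $T$ is at distance $1/\sqrt2$ from $C$. The
$\theta$-neighborhood of $L$ is star-shaped and misses both ends of $\alpha$.
Hence the closed curve has the same winding numbers as $\partial T$ around
these ends, namely $\pm1$ and $0$. So $\alpha$ meets $\beta$.

Thus $V$ lies in the $g'$-class of $(-2,0)$ for all $g'$ near $g$. Given
$v\in V$, we have $\sigma_{g',x_0}(x)\in V$ for all $(g',x)$ near $(g,v)$.
Therefore $v$ is good, and it is in the same $g$-class as the triod.
\end{proof}

\begin{corollary}\label{c.arc}
Let $A$ be an arc contained in a track, and suppose that its points are not
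good. A track that meets $A$ and avoids the endpoints of $A$ is contained
in $A$.
\end{corollary}

\begin{proof}
Otherwise the second track contains an arc that meets $A$ only at one of its
own ends, which is an interior point of $A$. Together with $A$ it forms a
triod.
\end{proof}

\subsection*{Area}

For $g\in\EE$, the form $\omega$ is an invariant area form on $E^c$. For skew
products this is the definition. In the symplectic case it is well known, and
we recall the reason. The bundles $E^s$ and $E^u$ are isotropic. If one of
them were Lagrangian, $E^c$ would be uniformly expanded or contracted, which
is impossible on a cycle. As $\dim E^c=2$, they therefore have equal
dimension. The $\omega$-orthogonals of $E^s$ and $E^{cu}$ form a dominated
splitting with the same dimensions as $E^{cs}\oplus E^u$. By uniqueness of
dominated splittings $(E^s)^\omega=E^{cs}$, so $\omega$ is nondegenerate on
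$E^{cs}/E^s\cong E^c$.

\begin{lemma}\label{l.area}
Let $P$ be a cycle of $g\in\EE$. Stable holonomies between center plaques in
$W^s(P)$, and unstable holonomies between center plaques in $W^u(P)$, are
$C^1$ and preserve area.
\end{lemma}

\begin{proof}
The projection $\pi\colon W^s(P)\to P$ along stable leaves is $C^1$ by (F3),
and it commutes with $g$. The Jacobian of $D\pi|_{E^c}$ is therefore
continuous on $W^s(P)$ and constant along orbits. It equals $1$ on $P$, hence
everywhere. A stable holonomy between plaques $Q$ and $Q'$ is locally
$(\pi|_{Q'})^{-1}\circ\pi|_Q$. The unstable case is symmetric.
\end{proof}

\section{Perturbation Lemmas}\label{s.pert}

We place our boxes at wandering points, so that a perturbation made there
acts only once on a loop. In the symplectic case we use Darboux charts. In
the skew product case we use products of a chart of $M_0$ with a Darboux
chart of $\Sigma$.

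A box at $x_0$ is \emph{heteroclinic} if there are distinct cycles $S,S'$ of
$f$, a compact center plaque $Q\ni x_0$, and $\eta>0$ small enough for (F2)
to apply to legs of length $\eta$, such that:
\begin{itemize}
\item[(H1)] $Q\subset W^s(S)\cap W^u(S')$, and $\dist(f^n(Q),Q)>2\eta$ for
all $n\ge1$;
\item[(H2)] the chart contains the $\eta$-neighborhood of $Q$, and there the
plane $\R^2$ is transverse to $E^s_g\oplus E^u_g$ for all $g\in\UU$;
\item[(H3)] for $g\in\UU$, $z\in Z$ and $y\in\overline D$, the four legs are
shorter than $\eta$, and $y$ and $h_{g,z}(y)$ lie in the interior of $Q$
(viewed in $\R^2$).
\end{itemize}

\begin{lemma}\label{l.boxes}
There are finitely many heteroclinic boxes such that, for every $g$ near $f$,
each accessibility class of $g$ meets the disc $\Delta$ of one of them.
\end{lemma}

\begin{proof}
Given $x\in M$, take points $p,p'$ near $x$ on distinct cycles $S,S'$. From
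$x$, follow an unstable leg to the center stable plaque of $p$, and then a
stable leg to the center unstable plaque of $p'$. We arrive at a point
$x_0\in W^s(S)\cap W^u(S')$. It is not periodic and is not in $S$, and its
forward orbit converges to $S$. By (F4), a small plaque $Q$ and a small
$\eta$ satisfy (H1) and (H2). Taking $D$, $Z$ and $\UU$ small gives (H3).

For $(g,x')$ near $(f,x)$, continue the two legs and then apply
$\sigma_{g,x_0}$. This leads from $x'$ to a point of $\Delta$. The lemma
follows by compactness of $M$.
\end{proof}

Fix these boxes, with data $Q_i,S_i,S_i'$. Let $\Lambda$ be the closure of
the union of the $f$-orbits of the $Q_i$. We call $g\in\EE$ \emph{admissible}
if it lies in all the neighborhoods $\UU$, equals $f$ on $\Lambda$, has the
$S_i$ and $S_i'$ as cycles, and has each $Q_i$ as a center plaque contained
in $W^s_g(S_i)\cap W^u_g(S'_i)$. In particular $f$ is admissible.

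We now work in one box and drop the index. A loop $h_{g,z}$ of an admissible
$g$ is \emph{periodic} if $z$ lies on a cycle $P$ of $g$ other than the $S_i$
and $S_i'$. Its four legs lie in $W^u(S')$, $W^s(P)$, $W^u(P)$ and $W^s(S)$,
in this order. So it is an area preserving $C^1$ diffeomorphism onto its
image, by Lemma~\ref{l.area}. Periodic loops are \emph{independent} if their
cycles are distinct. Since cycles are dense, any finite independent family
can be enlarged by a loop with $z$ arbitrarily close to $x_0$. When we
perturb $g$, a loop keeps its point $z$.

\begin{lemma}\label{l.pert}
Let $g$ be admissible, let $a,h_1,\dots,h_k$ be independent periodic loops,
and let $X,Y\subset D$ be disjoint compact sets. There are admissible
diffeomorphisms $g_u$, defined for small $u\in\R^2$, with $g_0=g$ and
$g_u\to g$ in the $C^r$ topology as $u\to0$, for which these loops remain
periodic and independent. Moreover, if $a_u$ is the loop $a$ for $g_u$, then:
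\begin{enumerate}
\item the loops $h_j$ do not change, and $a_u=a$ on $Y$;
\item near $X\times\{0\}$, the map $(y,u)\mapsto a_u(y)$ is $C^1$ and
$\partial_ua_u(y)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the cycle of $a$. The corners $y_3$ of $a$, for $y\in\overline D$,
form a compact center plaque $K\subset W^u(P)\cap W^s(S)$. Let $K_X$ and
$K_Y$ be the parts corresponding to $X$ and $Y$.

First, $g^n(K)\cap K=\emptyset$ for $n\ne0$. Indeed, suppose that
$g^n(y_3)=y_3'$ with $n\ge1$. Stable legs are contracted, so
$f^n(y_4)=g^n(y_4)$ is within $2\eta$ of $y_4'$, contrary to (H1).

Let $R$ be the closure of the union of $\Lambda$, the sets $g^n(K)$ with
$n\ne0$, and the orbits of all the other corners of $a,h_1,\dots,h_k$. We
claim that $R\cap K=\emptyset$. Points of $K$ converge to $P$ in the past and
belong to no cycle. Points of $\Lambda$, and the other corners, either lie on
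$P$ or converge in the past to a different cycle. Finally, by (F4), taking
the closure only adds cycles. This proves the claim.

Choose a smooth function $\chi$, equal to $1$ near $K_X$, whose support $B$
lies in the chart and misses $R\cup K_Y$. Let $\ell_u$ be the linear function
in the chart whose Hamiltonian vector field is the constant $u$, and let
$\Phi_u$ be the time-one map of the Hamiltonian $\chi\ell_u$. In the skew
product case the Hamiltonian flow is taken in each fiber. For small $u$, the
map $\Phi_u$ is the translation by $u$ near $K_X$. Put
$$
g_u=g\circ\Phi_u .
$$
Then $g_u\in\EE$ for small $u$, by (F1), and $g_u=g$ outside $B$.

The cycles under consideration remain cycles. Indeed, (F1) provides a cycle
of $g_u$ close to each of them, and it must be the same one by local
maximality. Points of $W^s(S_i)$ near $Q_i$ keep their forward orbits, and
points of $W^u(S_i')$ near $Q_i$ keep their backward orbits. By (F2) these
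two manifolds do not change near $Q_i$, so $Q_i$ is still a center plaque in
their intersection. Thus $g_u$ is admissible. The corners of the $h_j$ keep
their orbits, so these loops do not change, again by (F2).

It remains to find $a_u$. By (F4), $K$ has neighborhoods $V^s$ in $W^s(S)$
and $V^u$ in $W^u(P)$ such that $g^n(V^s)$ and $g^{-n}(V^u)$ miss $B$ for all
$n\ge1$. The unstable plaque of $y_2$ for $g$ is transverse to $V^s$ at
$y_3$. By (F3) and the implicit function theorem, it contains a unique point
$y_3(u)\in V^u$ near $y_3$ with $\Phi_u(y_3(u))\in V^s$, and this point is a
$C^1$ function of $(y,u)$. Let $y_4(u)\in Q$ be the projection of
$\Phi_u(y_3(u))$ along the stable plaques of $g$.

The backward orbit of $y_3(u)$ is the same for $g_u$ and for $g$. Its forward
$g_u$-orbit is, from time one on, the $g$-orbit of $\Phi_u(y_3(u))$. The
orbits of $y,y_1,y_2$ and $y_4(u)$ do not change. By (F2), the points
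$y,y_1,y_2,y_3(u),y_4(u)$ are the corners of the loop for $g_u$. Hence
$a_u(y)=y_4(u)$, which is $C^1$ in $(y,u)$. If $y\in Y$, then $y_3\notin B$,
and so $a_u(y)=a(y)$.

If $y\in X$, then $\Phi_u(y_3(u))=y_3(u)+u$. The derivative of this point at
$u=0$, in a direction $v=v^s+v^c+v^u$, belongs to $E^{cs}$ and differs from
$v$ by a vector of $E^u$. So it equals $v^s+v^c$. The derivative of the
projection to $Q$ kills $v^s$ and is injective on $E^c$, and $v\mapsto v^c$
is injective on $\R^2$ by (H2). This proves item~2.
\end{proof}

\begin{corollary}\label{c.sard}
In Lemma~\ref{l.pert} there is $u_0>0$ such that each of the following holds
for Lebesgue almost every $u$ with $|u|<u_0$.
\begin{itemize}
\item[(a)] Given a $C^1$ map $\psi$ from an open subset of $\R^2$ to $\R^2$,
the equation $a_u(y)=\psi(y)$ has at most countably many solutions in $X$.
\item[(b)] If $X$ is a finite union of segments, this equation has no
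solution in $X$.
\item[(c)] Given $p\in X$ and a null set $N\subset\R^2$, we have
$a_u(p)\notin N$.
\end{itemize}
\end{corollary}

\begin{proof}
For a small neighborhood $X'$ of $X$ and a small $u_0$, the map
$(y,u)\mapsto(y,a_u(y))$ is a $C^1$ diffeomorphism from
$X'\times\{|u|<u_0\}$ onto an open set. Write its inverse as
$(y,y')\mapsto(y,\Theta(y,y'))$. The solutions in (a) are preimages of $u$
under the $C^1$ map $y\mapsto\Theta(y,\psi(y))$, which goes from an open
planar set to the plane. By Sard's theorem almost every $u$ is a regular
value, and then its preimage is discrete. The same map sends segments to null
sets, which gives (b). For (c), the set $\Theta(\{p\}\times N)$ is null.
\end{proof}

Since $u_0$ does not depend on $\psi$, $p$ or $N$, countably many such
conditions can be imposed by one arbitrarily small perturbation.

\section{Fixed points of loops}\label{s.fix}

Let $g$ be admissible, and let $a,b,c,e$ be periodic loops. We write
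composition as a product, and take each product of loops and their inverses
on its natural open domain. Consider the countable family of words
$$
\WW=\{e\}\cup\{e^ma:m\in\Z\}\cup\{e^mb:m\in\Z\}.
$$
Let $F$ be the set of points of $\Delta'$ that are fixed by some $w\in\WW$.
Let $N$ be the set of points whose forward or backward orbit under some
$w\in\WW$ is defined for all times and converges to a point of $F$.

\begin{lemma}\label{l.null}
If $F$ is countable, then $N$ is a null set.
\end{lemma}

\begin{proof}
Fix $p\in F$, a word $w$ with $w$ or $w^{-1}$ in $\WW$, and a small disc $B$
centered at $p$. Let $B_n$ be the set of points whose forward $w$-orbit is
defined for all times and stays in $B$ from time $n$ on. These sets increase
with $n$. Since $w^n$ is injective and preserves area, the area of $B_n$ is
at most that of $B$. The points that converge to $p$ lie in $\bigcup_nB_n$,
and $B$ is arbitrarily small, so they form a null set. There are countably
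many pairs $(p,w)$.
\end{proof}

Call a loop $h_{g,z}$ \emph{$\rho$-small} if $|h_{g,z'}(y)-y|<\rho$ for all
$y\in\overline D$ and all $z'$ on the segment $[x_0,z]$. This holds when $z$
is close to $x_0$, and it is an open condition on $g$. Let $\Gamma_\rho$ be
the intersection of $\Delta'$ with the lines of a square grid whose cells
have diameter less than $\rho$. It is a finite union of segments.

\begin{proposition}\label{p.holder}
Let $0<\eps<\rho<1/12$, and suppose that:
\begin{enumerate}
\item every point of $\Delta$ is moved more than $12\rho$ by some loop;
\item $a,b,c$ are $\rho$-small and $e$ is $\eps$-small;
\item $|ab(y)-ba(y)|>2\eps$ for all $y\in\Gamma_\rho$;
\item $c(F)\cap N=\emptyset$.
\end{enumerate}
Then every point of $\Delta$ is good for $g$.
\end{proposition}

\begin{proof}
Suppose that $y\in\Delta$ is not good. By condition~1, some track starting at
$y$ contains an arc $A\subset\overline B(y,12\rho)\subset\Delta'$ that joins
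$y$ to a point at distance $12\rho$. No point of $A$ is good. The arc crosses
the annulus of radii $5\rho$ and $7\rho$ around $y$. So it meets
$\Gamma_\rho$ at a point $p_0$ that is more than $5\rho$ away from both of
its endpoints.

For $1\le k\le5$, let $J_k$ be the component of $A\cap\overline B(p_0,k\rho)$
that contains $p_0$. Let $h=h_{g,z}$ be $\rho$-small and let $k\le4$. The
track of a point of $J_k$ along $[x_0,z]$ stays in $B(p_0,(k+1)\rho)$, so it
lies in $J_{k+1}$ by Corollary~\ref{c.arc}. Thus
$$
h(p_0)\in J_1\qquad\text{and}\qquad h(J_k)\subset J_{k+1}\quad(1\le k\le4),
$$
the first relation holding for the same reason. Moreover $h$ is increasing on
$J_4$, since it is joined to the inclusion by a path of injective maps
$J_4\to A$.

We shall use an elementary remark. Let $I$ be the interval with endpoints
$p$ and $q$, and let $\phi$ be a continuous increasing function on $I$ with
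$\phi(p)=p$. Then $\phi(I)\subset I$ or $I\subset\phi(I)$. Hence the forward
or the backward orbit of $q$ stays in $I$, is monotone, and converges to a
fixed point of $\phi$.

\smallskip
\noindent\emph{The loop $e$ has no fixed point in $J_3$.} Such a point $p$
would be in $F$. The remark, applied to $\phi=e$ and $q=c(p)\in J_4$, would
give $c(p)\in N$, contrary to condition~4.

It follows that $e|_{J_3}$ extends to a homeomorphism without fixed points of
a line containing $A$, and such a homeomorphism is conjugate to a
translation. So we can identify $A$ with a real interval in such a way that
$$
e(t)=t+1\qquad\text{for }t\in J_3 .
$$
Put $\tau_a(t)=a(t)-t$ and $\tau_b(t)=b(t)-t$.

\smallskip
\noindent\emph{The functions $\tau_a$ and $\tau_b$ take no integer value on
$J_1$.} Suppose that $\tau_a(p)=m\in\Z$ with $p\in J_1$. On $J_2$ consider
the increasing function $\phi(t)=a(t)-m$. Since $a(J_2)\subset J_3$, the word
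$w=e^{-m}a$ is defined and equal to $\phi$ at every $t\in J_2$ with
$\phi(t)\in J_3$. In particular $w(p)=p$, so $p\in F$. The remark, applied to
$\phi$ and $q=c(p)\in J_2$, gives $c(p)\in N$, again contrary to condition~4.
The same argument applies to $b$.

\smallskip
By continuity, each of $\tau_a$ and $\tau_b$ varies by less than $1$ on
$J_1$. The points $p_0$, $a(p_0)$ and $b(p_0)$ lie in $J_1$, so the
difference
$$
ab(p_0)-ba(p_0)=\bigl[\tau_a(b(p_0))-\tau_a(p_0)\bigr]
-\bigl[\tau_b(a(p_0))-\tau_b(p_0)\bigr]
$$
is less than $2$ in absolute value. Let $t\in J_2$ be the smaller of
$ab(p_0)$ and $ba(p_0)$. The other one lies in $[t,t+2]$. The tracks of $e$
from $t$ and from $t+1\in J_3$ lie in $A$, so they cover $[t,t+1]$ and
$[t+1,t+2]$. Each stays within $\eps$ of its origin in the plane. Hence the
planar distance between $ab(p_0)$ and $ba(p_0)$ is less than $2\eps$. This
contradicts condition~3.
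\end{proof}

\section{Proof of Theorem \ref{main}}\label{s.main}

\begin{proposition}\label{p.box}
Fix one of the boxes. Every admissible $g$ is a $C^r$ limit of admissible
diffeomorphisms for which all points of $\Delta$ are good.
\end{proposition}

\begin{proof}
We obtain the conditions of Proposition~\ref{p.holder} by finitely many
applications of Corollary~\ref{c.sard}, keeping the same names for the
perturbed objects. Each perturbation can be taken arbitrarily small, so the
open conditions already obtained are preserved. The set $Y$ is empty unless
we specify it.

\smallskip
\noindent\emph{Step 1.} Take independent periodic loops $h$ and $h'$. By (a),
with $X=\Delta$ and $\psi=\id$, perturb $h$ so that it has at most countably
many fixed points in $\Delta$. By (c), perturb $h'$, keeping $h$, so that it
moves each of them. By compactness there is $0<\rho<1/12$ such that every
point of $\Delta$ is moved more than $12\rho$ by $h$ or by $h'$. This is
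condition~1, and it is open.

\smallskip
\noindent\emph{Step 2.} Take independent $\rho$-small periodic loops $a$ and
$b$. By (b), perturb $b$ so that it has no fixed point on $\Gamma_\rho$. Then
cut $\Gamma_\rho$ into finitely many closed segments $X_j$, so short that
$b(X_j)\cap X_j=\emptyset$.

Perturb $a$, keeping $b$, with $X=X_j$ and $Y=b(X_j)$. For $y\in X_j$ we have
$a_ub(y)=ab(y)$, so the equation $a_ub(y)=ba_u(y)$ becomes
$a_u(y)=b^{-1}ab(y)$. By (b), it has no solution in $X_j$ for almost every
small $u$. This is an open condition, so we can treat the segments one after
another. Then $ab\ne ba$ at every point of $\Gamma_\rho$, and condition~3
holds for some $0<\eps<\rho$. It is open as well.

\smallskip
\noindent\emph{Step 3.} Take $\eps$-small periodic loops $c$ and $e$ such
that $a,b,c,e$ are independent. This gives condition~2. We now apply (a)
three times with $X=\Delta'$, each time keeping the other three loops. First
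perturb $e$, using $\psi=\id$. Then perturb $a$, using all the maps
$\psi=e^m$, $m\in\Z$. Then do the same for $b$. After this $F$ is countable,
so $N$ is null by Lemma~\ref{l.null}.

\smallskip
\noindent\emph{Step 4.} Perturb $c$ with $X=\Delta'$, keeping $a$, $b$ and
$e$, and therefore keeping $F$ and $N$. By (c), applied to each $p\in F$, we
obtain condition~4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Stable accessibility is $C^1$ open by definition. To prove density, let
$f\in\EE$ and take the boxes of Lemma~\ref{l.boxes}. Apply
Proposition~\ref{p.box} to each box in turn. Goodness of all the points of a
compact disc is an open condition, so it survives the later perturbations. We
obtain $g\in\EE$, arbitrarily $C^r$ close to $f$, for which all the discs
$\Delta$ consist of good points. Every class of $g$ meets one of these discs.
Hence every point of $M$ is good, and $g$ is stably accessible.

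Finally, a $C^2$ volume preserving partially hyperbolic diffeomorphism that
is center bunched and accessible is ergodic \cite[Theorem 0.1]{BW}. Center
bunching is $C^1$ open, so the statements on stable ergodicity follow.
\end{proof}

Theorem~\ref{t.intro} is a special case. A conservative Anosov diffeomorphism
has dense periodic points, and the foliation by fibers is plaque expansive
because it is smooth \cite[\S7]{HPS}.

\begin{remark}
Preservation of area on the center leaves serves only to prove
Lemma~\ref{l.null}. Without it a word could have a sink, and $N$ would have
interior. For this reason the argument does not recover the nonconservative
results of \cite{AV,LP}.
\end{remark}

\end{document}
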